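\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}

\title{The General Nonabelian $(1,0)$ Tensor Multiplet Theory\\ with a Non-dynamical Gauge Field in 6D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the two-derivative nonabelian $(1,0)$ tensor multiplet theories in six dimensions whose gauge field is tied to the self-dual three-form by a constant vector $C^\mu$, with hypermultiplets on any hyperk\"ahler manifold. The tensor multiplet has exactly two kinds of couplings: a generalized moment map, and a dimensionless invariant tensor $d$ that is absent from the earlier theories of this type. The equations hold for spacelike, timelike and null $C^\mu$ alike. For hyperk\"ahler cones we promote $C^\mu$ to an arbitrary element of $\mathfrak{osp}(8^*|2)$ and prove closure and superconformal covariance. For spacelike $C^\mu$ the tensor $d$ becomes the 5D Chern--Simons coupling. For null $C^\mu$ it gives a non-Lorentzian Chern--Simons theory with twelve supersymmetries.
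\end{abstract}

\section{Introduction and summary}

Nonabelian tensor multiplets in 6D have been constructed in two ways. In the $(1,0)$ models of \cite{SSW1,SSW2} the gauge field is an independent dynamical field. In the $(2,0)$ system of Lambert and Papageorgakis \cite{LP} it is \emph{non-dynamical}: an auxiliary vector fixes its curvature, $F_{\mu\nu}=H_{\mu\nu\rho}C^\rho$. Lambert and Sacco extended the latter system by a constant three-form \cite{LS}.

Chen \cite{Chen1} built a $(1,0)$ theory of the second kind, with an adjoint hypermultiplet and a parameter $b$, and expected it to be superconformal. The sequel \cite{Chen2} showed that $b$ can be absorbed into the fields, and allowed the hypermultiplet to lie in any linear representation. Gustavsson \cite{G1} closed the superconformal transformations that commute with a background vector. Lagrangians for null conformal Killing vectors were given in \cite{LO,G2}. In these $(1,0)$ theories the hypermultiplets take values in a vector space, and the self-interactions of the tensor multiplet are built from the Lie bracket and an invariant metric.

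In this paper we show that there are more theories, and we find all of them under the assumptions of Section \ref{source}. Let $\fg$ be the gauge algebra. Let $\cM$ be a connected hyperk\"ahler manifold, possibly a point, on which $\fg$ acts by triholomorphic isometries. Our results are the following.
\begin{enumerate}
\item \emph{Construction.} Take any invariant symmetric bilinear map $d:\fg\times\fg\to\fg$, and any equivariant triplet $L^{ij}:\cM\to\fg$ obeying \eqref{adm}, for instance a moment map. For every constant $C^\mu\neq0$ these data define a $(1,0)$ theory, given in full in Section \ref{sum2}. The theories of \cite{Chen1,Chen2} have $d=0$ and flat $\cM$.
\item \emph{Uniqueness.} Every two-derivative theory with Chen's transformations of $\phi$ and $A_\mu$ is of this form.
\item \emph{Superconformal covariance.} If $\cM$ is a cone, $C^\mu$ may be replaced by any element of $\mathfrak{osp}(8^*|2)$. The superalgebra still closes, and the family of theories is covariant under the whole superconformal algebra. The vector may change its causal type from point to point.
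\end{enumerate}

For constant spacelike $C^\mu$, the Lagrangian members of the family reduce to the known 5D theories with a cubic prepotential \cite{Seiberg}. The new results are the 6D system valid for every $C^\mu$, its null and conformal members with $d\neq0$, and the classification. The coupling $d$ matters for 6D physics: for example, 5D $SU(3)$ theory at Chern--Simons level 9 is believed to describe a twisted circle compactification of a $(1,0)$ theory \cite{JKKV,RZ}. Our analysis is classical and in flat space, and the fields remain invariant along $C^\mu$.

Section \ref{tensor} couples the tensor multiplet to an arbitrary source. Section \ref{hyper} determines the source in terms of the physical fields, and then treats superconformal covariance and the reductions to 5D. Conventions and the standard multiplets are collected in Appendix \ref{conv}.

\section{$(1,0)$ tensor multiplets coupling to a linear multiplet}\label{tensor}

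\subsection{Closure of the superalgebra}\label{closure}

The theories of \cite{Chen1,Chen2} share the rules
\begin{equation}\label{chen}
\de\phi=-i\bar\ep\chi,\qquad \de A_\mu=i\bar\ep\Gamma_{\mu\nu}\chi\,C^\nu,\qquad
[\de_1,\de_2]=v^\mu(D_\mu-C_\mu\phi\,\cdot),
\end{equation}
where $\phi$ and $\chi$ take values in $\fg$, the dot is the action of $\fg$, and $C\ne0$ is constant. We keep \eqref{chen} and leave the other rules open. Define
\begin{equation}
\cA_\mu=A_\mu-C_\mu\phi,\qquad \nabla_\mu=D_\mu-C_\mu\phi\,\cdot,\qquad
\cF=F+C\wedge D\phi ,
\end{equation}
so that $\cF$ is the curvature of $\nabla$. Then $\de\cA_\mu=i\bar\ep\Gamma_\mu\Gamma_\nu\chi C^\nu$, and the algebra closes on $v^\mu\nabla_\mu$. Hence $\cA$ belongs to an ordinary vector multiplet \eqref{vec}, whose gaugino is composite (compare \cite{Chen2}). In spinor notation \eqref{chen} becomes
\begin{equation}\label{basic}
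\{Q^i_\al,Q^j_\be\}=\ep^{ij}\nabla_{\al\be},\qquad Q^i_\al\phi=\tfrac12\chi^i_\al,\qquad
k^{\al i}\equiv W^{\al i}-C^{\al\be}\chi^i_\be=0 .
\end{equation}

We first find what \eqref{basic} forces. Closure on $\phi$ gives
$Q^i_\al\chi^j_\be=\ep^{ij}(\nabla_{\al\be}\phi+H_{\al\be})+X^{ij}_{\al\be}$,
where $H_{\al\be}$ is symmetric and $X^{ij}$ is a triplet of vectors. By \eqref{vec}, the triplet part of $QW$ is a multiple of $\de^\be_\al$. So \eqref{id1} gives $C\wedge X^{ij}=0$, that is, $X^{ij}=C\,y^{ij}$. Closure on $\chi$ then requires
\begin{equation}
C_{\al\be}Q^+_\ga y^{++}+C_{\ga\be}Q^+_\al y^{++}=0 .
\end{equation}
Contracting with $s^\al s^\ga$ gives a product of two linear forms in $s$, one of which is nonzero. Hence
\begin{equation}\label{lin}
Q^+_\ga y^{++}=0 .
\end{equation}
Thus $y^{ij}$ is the first component of a linear multiplet $(y,\zeta,J)$. Nothing here assumes $C^2\neq0$.

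We now prove the converse. Take the vector multiplet and an adjoint linear multiplet \eqref{linrules} as independent, and postulate
\begin{equation}\label{rules}
\begin{aligned}
Q^i_\al\phi&=\tfrac12\chi^i_\al,\\
Q^i_\al\chi^j_\be&=\ep^{ij}P_{\al\be}+C_{\al\be}y^{ij},\qquad P_{\al\be}\equiv\nabla_{\al\be}\phi+H_{\al\be},\\
Q^i_\ga H_{\al\be}&=-\nabla_{\ga(\al}\chi^i_{\be)}-2C_{\ga(\al}\zeta^i_{\be)} .
\end{aligned}
\end{equation}
Let $\Delta^{ij}_{\al\be}=\{Q^i_\al,Q^j_\be\}-\ep^{ij}\nabla_{\al\be}$. This is a derivation, and it commutes with $\nabla_\mu$ because the vector multiplet closes off shell.

The \emph{ideal} generated by some equations is the set of combinations, with field-dependent coefficients, of these equations and their covariant derivatives. We call it \emph{stable} if every $Q^i_\al$ maps it into itself. We need a stable ideal that contains $k^{\al i}$ and all values of $\Delta$. Its generators are the field equations.

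\paragraph{The scalar and the fermion.}
Clearly $\Delta\phi=0$ and $\Delta^{++}\chi^+=0$. By $SU(2)$ covariance the rest of $\Delta\chi$ is determined by $\Delta^{+-}\chi^+$. Using \eqref{rules} and \eqref{id2} we get
\begin{align}
\Delta^{+-}_{\ga\al}\chi^+_\be&=\big(C_{\al\be}\zeta^+_\ga-\tfrac12\nabla_{\al\be}\chi^+_\ga+\text{cyclic}\big)+\vp_{\al\be\ga\de}[\phi,W^{\de+}]
=\tfrac12\vp_{\al\be\ga\de}\cD^{\de+},\label{Dchi}\\
\cD^{\al i}&\equiv\nabla^{\al\be}\chi^i_\be+2[\phi,W^{\al i}]-2C^{\al\be}\zeta^i_\be .
\end{align}
With \eqref{id3}, the three terms of $\cD$ vary into
\begin{equation}\label{QD}
\begin{aligned}
Q^i_\al\cD^{\be j}={}&\ep^{ij}\nabla^{\be\ga}P_{\al\ga}+C_{\al\ga}\nabla^{\be\ga}y^{ij}+\de^\be_\al[W^{\ga i},\chi^j_\ga]-[W^{\be i},\chi^j_\al]\\
&+[\chi^i_\al,W^{\be j}]+2\de^\be_\al[\phi,Y^{ij}]+2\ep^{ij}[\phi,\cF_\al{}^\be]\\
&+C^{\be\ga}\nabla_{\al\ga}y^{ij}-2\ep^{ij}C^{\be\ga}J_{\al\ga}.
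\end{aligned}
\end{equation}
In the part symmetric in $ij$, the two commutators with free indices $\al,\be$ cancel, and the derivatives of $y$ combine by \eqref{id1}. Therefore
\begin{equation}\label{QD2}
Q^i_\al\cD^{\be j}=\de^\be_\al\cT^{ij}+\ep^{ij}\cB_\al{}^\be,\qquad
\cT^{ij}=2\nabla_Cy^{ij}+2[\phi,Y^{ij}]+[W^{\ga(i},\chi^{j)}_\ga],
\end{equation}
where $\nabla_C=C^\mu\nabla_\mu$ and $\cB$ is defined by the antisymmetric part of \eqref{QD}.

\paragraph{The three-form.}
Let $N$ be the ideal generated by $\cD,\cT,\cB$ and the conservation law $\cC$ of \eqref{cons}. Put $Q=s^\al_iQ^i_\al$ with commuting $s$, and let $\Delta=Q^2-\nabla_v$ be the corresponding defect, where $v^{\al\be}\propto s_1^{[\al}s_2^{\be]}$. Since $\vp_{\al\be\ga\de}s^\al_is_1^\be s_2^\ga=0$, the operator $Q$ commutes with $\nabla_v$, and hence with $\Delta$. So $\Delta Q\chi=Q\Delta\chi\in N$. By \eqref{rules} this means
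\begin{equation}
s^\al_i\,\Delta H_{\al\be}\in N,\qquad i=1,2 .
\end{equation}
Work modulo $N$. The condition with $i=2$ removes the part of $\Delta H$ quadratic in $s_1$, and the condition with $i=1$ removes the part quadratic in $s_2$. The mixed part is $T_{\al\be\ga\de}s_1^\ga s_2^\de$, with $T$ symmetric in $\al\be$ and antisymmetric in $\al\ga$. Such a tensor vanishes. Hence all values of $\Delta$ lie in $N$.

\paragraph{Variation of the equations.}
The constraint $k$ varies in the same way as $\cD$:
\begin{equation}\label{Qk}
Q^i_\al k^{\be j}=\de^\be_\al\big(Y^{ij}-C^2y^{ij}\big)+\ep^{ij}\big(\cF_\al{}^\be-C^{\be\ga}P_{\al\ga}\big).
\end{equation}
Multiplets of this shape are familiar as tensor prepotentials \cite{Sok}. One lemma handles both.

\medskip\noindent\textbf{Lemma.} \emph{Suppose $Q^i_\al U^{\be j}=\de^\be_\al U^{ij}+\ep^{ij}U_\al{}^\be$. Let $I$ be generated by $U^{\al i}$, $U^{ij}$, $U_\al{}^\be$ and a stable ideal, and let $I$ contain the values of $\Delta$. Then adjoining either $Q^k_\ga U^{ij}$ or $Q^k_\ga U_\al{}^\al$ to $I$ gives the same ideal $I'$, and $I'$ is stable.}

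\medskip\noindent\emph{Proof.} Any anticommutator of two $Q$'s maps $U^{\al i}$, $U^{ij}$ and $U_\al{}^\be$ into $I$. Applying $\{Q^+,Q^+\}$ and $\{Q^+,Q^-\}$ to $U^{\be+}$ gives, modulo $I$,
\begin{equation}
Q^k_\ga U^{ij}=\ep^{ki}\kappa^j_\ga+\ep^{kj}\kappa^i_\ga,\qquad
Q^i_\ga U_\al{}^\be=\de^\be_\al\kappa^i_\ga-2\de^\be_\ga\kappa^i_\al
\end{equation}
for some $\kappa$. In particular $Q U_\al{}^\al=2\kappa$. So $I'$ is generated by $I$ and $\kappa$, and $QI\subset I'$. Now work modulo $I'$. From $\{Q^+,Q^-\}U^{++}$ we get $Q^+_\al\kappa^+_\be=0$, so $Q^i_\al\kappa^j_\be=\ep^{ij}T_{\al\be}$. From $\{Q^+,Q^+\}U^{--}$, the matrix $T$ is antisymmetric. From $\{Q^+,Q^-\}U_\ga{}^\ga$, it is symmetric. Hence $Q\kappa\in I'$. \hfill$\square$

\medskip
Apply the Lemma first to $U=\cD$, with the stable ideal generated by $\cC$. Then apply it to $U=k$, with the stable ideal just obtained. The result is a stable ideal containing $k$ and the values of $\Delta$, as required. We write $\approx$ for equality modulo the equations obtained so far.

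\subsection{Summary of the theory}\label{sum1}

We now put the generators in a familiar form. Equations \eqref{basic} and \eqref{Qk} give $W=C\chi$, $Y=C^2y$, $F_{\mu\nu}=H_{\mu\nu\rho}C^\rho$ and, from the trace, $D_C\phi=0$. Next, $\cT\approx2D_Cy$, and
\begin{equation}\label{QDC}
[Q^i_\al,D_C]=\tfrac12C_{\al\be}k^{\be i}\cdot\ \approx0 .
\end{equation}
So the two equations supplied by the Lemma are $D_C\zeta=0$ and $D_C\chi=0$. Stability also gives $D_CH=D_CJ=0$. Finally, define the vectors
\begin{equation}
S_{\al\be}=\ep_{ij}[\chi^i_\al,\chi^j_\be],\qquad K_\mu=[\phi,D_\mu\phi]+S_\mu-2J_\mu .
\end{equation}
Then \eqref{QD} gives
$\cB_\al{}^\be\approx\de^\be_\al(D^2\phi-2C\cdot S)+D^{\be\ga}H_{\al\ga}+C^{\be\ga}K_{\al\ga}$.

Thus \emph{the transformations \eqref{rules} close on the following equations, and map them into one another:}
\begin{equation}\label{eqs}
\begin{aligned}
F_{\mu\nu}&=H_{\mu\nu\rho}C^\rho,\\
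D^{\al\be}\chi^i_\be+C^{\al\be}[\phi,\chi^i_\be]&=2C^{\al\be}\zeta^i_\be,\\
D^2\phi&=C^\mu(S_\mu+2J_\mu),\\
D^\rho H_{\mu\nu\rho}&=K_\mu C_\nu-K_\nu C_\mu,\\
D_C(\phi,\chi,H,y,\zeta,J)&=0 .
\end{aligned}
\end{equation}
We have omitted $\cC=0$ because it follows from these. Indeed $[F^{\mu\rho},H_{\mu\nu\rho}]=0$ by self-duality, so the divergence of the fourth equation is $D^\mu K_\mu=0$. The second and third equations give $D^\mu K_\mu=-2\cC$. For $y=\zeta=J=0$, the system \eqref{eqs} is the theory without hypermultiplets of \cite{Chen1}.

\section{$(1,0)$ tensor multiplets coupling to hypermultiplets}\label{hyper}

\subsection{Determining the source}\label{source}

Let $q^X$ be coordinates on $\cM$. Let $f^{ia}_X$ be a frame adapted to the hyperk\"ahler structure, with inverse $f^X_{ia}$ and $Sp(n)$ curvature $R_{kc,le}{}^a{}_b=\ep_{kl}R^a{}_{bce}$. We use the standard gauged sigma model \cite{ST,BSVP,SSW2}:
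\begin{gather}
Q^i_\al q^X=\ep^{ij}f^X_{ja}\psi^a_\al,\qquad Q^i_\al\psi^a_\be=-f^{ia}_X\nabla_{\al\be}q^X,\label{hrules}\\
\nabla^{\de\rho}\psi^a_\rho=\ep_{ij}f^{ja}_X(W^{\de i}\cdot q)^X+\tfrac16\vp^{\al\be\ga\de}R^a{}_{bce}\psi^b_\al\psi^c_\be\psi^e_\ga .\label{hdirac}
\end{gather}
Derivatives of $\psi$ include the $Sp(n)$ connection. In any vector multiplet background, \eqref{hrules} closes on \eqref{hdirac}. This equation and its variation, the wave equation for $q$, generate a stable ideal.

We also impose
\begin{equation}\label{hcon}
D_Cq=\ell(q),\qquad D_C\psi=\ell(\psi),
\end{equation}
where $\ell$ is a triholomorphic Killing vector commuting with $\fg$. It is a mass parameter, and it vanishes in \cite{Chen1,Chen2}. The constraints \eqref{hcon} are stable, since $D_C-\ell$ commutes with $Q$ by \eqref{QDC}.

The source must now be expressed through $\phi,\chi,H,q,\psi$. We consider all theories with the following properties.
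\begin{itemize}
\item[(i)] They obey \eqref{chen}, \eqref{hrules} and \eqref{hcon}.
\item[(ii)] They are two-derivative theories. That is, $Q\chi$ has order at most one, where $\phi,q$ have order $0$, the fermions have order $\frac12$, and $H,\nabla$ have order $1$. The coefficients are smooth in $q$, and in $\phi$ near $\phi=0$.
\item[(iii)] They are covariant under $\fg$ and under the Lorentz transformations that fix $C$.
\item[(iv)] The values of $\phi,q,\chi,\psi,H,\nabla\phi,\nabla q$ at a point are unconstrained, apart from $D_C\phi=0$ and $D_Cq=\ell$.
\end{itemize}

By Section \ref{closure}, $Q\chi$ has the form \eqref{rules}, possibly after a redefinition of $H$, and $y$ must solve \eqref{lin}. For each causal type, the stabilizer of $C$ fixes only the multiples of $C$ among vectors, and it fixes no nonzero self-dual three-form. The derivatives $\nabla_C\phi$ and $\nabla_Cq$ are given algebraically. So (ii) and (iii) leave
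\begin{equation}
y^{++}=h+\tfrac14C^{\al\be}\Big(t_{kl}(\chi^k_\al,\chi^l_\be)+t'_{ka}(\chi^k_\al)\psi^a_\be+t''_{ab}\psi^a_\al\psi^b_\be\Big).
\end{equation}
Here $t_{kl}(x,x')=t_{lk}(x',x)$ and $t''_{ab}=t''_{ba}$. All coefficients are functions of $\phi$ and $q$, and are quadratic in the doublet $u_i$ that defines the index $+$. By (iv), each type of term in $Q^+_\ga y^{++}$ must vanish separately.

The terms containing $\nabla q$ are proportional to
\[
C^{\al\be}f^{+a}_X\nabla_{\ga\be}q^X\big(t'_{ka}(\chi^k_\al)+2t''_{ab}\psi^b_\al\big).
\]
We may shift $\nabla q$ by a vector $V$ orthogonal to $C$ with $C\wedge V\ne0$. Hence $t'=t''=0$.

The terms containing $H$ are proportional to $u_i\ep^{ik}t_{kl}(C^{\al\be}H_{\ga\al},\chi^l_\be)$. So $u_i\ep^{ik}t_{kl}=0$, and likewise on the second index. As $t_{kl}$ is quadratic in $u$, it equals $u_ku_l\,t$, with $t$ symmetric and independent of $u$.

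The terms containing $\psi$ say that the vectors $u_i\ep^{ij}f^X_{ja}\partial_X$ annihilate $t$ and $h$. As $u$ varies these vectors span the tangent space, so $t$ does not depend on $q$.

The remaining terms are
\begin{equation}
\tfrac12\big(\partial_{\chi_\ga}h-C^2t(\chi_\ga,h)\big)
+\tfrac18C^{\al\be}\big((\partial_{\chi_\ga}t)(\chi_\al,\chi_\be)-C^2t(\chi_\ga,t(\chi_\al,\chi_\be))\big),
\end{equation}
where $\chi=\chi^+$ and $\partial_x$ is the derivative with respect to $\phi$ in the direction $x$. Choose a spinor basis in which $C^{34}\neq0$ and the only other possible entry is $C^{12}$. For $\ga=1$, the monomials $\chi_1\chi_3\chi_4$ are independent for all choices of their three Lie algebra indices. We therefore obtain
\begin{equation}\label{ode}
\partial_xh=C^2\,t(x,h),\qquad \partial_xt(x',x'')=C^2\,t\big(x,t(x',x'')\big).
\end{equation}

Along each ray from $\phi=0$ these are ordinary differential equations. Their solution is fixed by the initial values $t|_{\phi=0}=-d$ and $h|_{\phi=0}=L^{++}(q)$. Direct differentiation shows that it is
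\begin{equation}
t=-G^{-1}d,\qquad h=G^{-1}L^{++},\qquad G\equiv1+C^2d(\phi,\cdot\,).
\end{equation}
In other words, the source is determined by
\begin{equation}\label{master}
E^{ij}\equiv y^{ij}+C^2d(\phi,y^{ij})+\tfrac14C^{\al\be}d(\chi^i_\al,\chi^j_\be)=L^{ij}(q).
\end{equation}
Gauge covariance makes $d$ invariant and $L$ equivariant. The equation $D_Cy=0$ requires $\ell^X\partial_XL^{ij}=0$. The condition on $h$ found above is $Q^+L^{++}=0$, which says that
\begin{equation}\label{adm}
f^X_{la}\partial_XL^{ij}=\de^i_l\lambda^j_a+\de^j_l\lambda^i_a
\end{equation}
for some $\lambda^i_a(q)$. Hyperk\"ahler moment maps, including Fayet--Iliopoulos constants, satisfy \eqref{adm}.

Conversely, take any such $d$ and $L$. By \eqref{rules},
\begin{equation}\label{QE}
Q^+_\ga E^{++}=\tfrac12C^2d(\chi^+_\ga,y^{++})-\tfrac12C^2d(y^{++},\chi^+_\ga)=0 .
\end{equation}
So $E-L$ is a linear multiplet, and by \eqref{linrules} its three components generate a stable ideal. Wherever $G$ is invertible, these three equations determine $y$, $\zeta$ and $J$. The constraints $D_C(y,\zeta,J)=0$ then follow from the constraints on the other fields. This proves both existence and uniqueness. The analogous 5D Chern--Simons linear multiplet appears in \cite{KL}.

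\subsection{Summary of the theory}\label{sum2}

The higher components of \eqref{master} are found from $Q^-_\al E^{++}=-2\zeta^+_\al[E]$ and $J_{\al\be}[E]=\frac12\ep_{ij}Q^i_\al\zeta^j_\be[E]$, using \eqref{id4} and \eqref{QF}. The result is
\begin{equation}\label{sources}
\begin{aligned}
Gy^{ij}={}&L^{ij}-\tfrac14C^{\al\be}d(\chi^i_\al,\chi^j_\be),\\
G\zeta^i_\al={}&\lambda^i_a\psi^a_\al+\tfrac14d(\cF_\al{}^\be,\chi^i_\be)+\tfrac14C^2\ep_{jk}d(y^{ij},\chi^k_\al),\\
GJ_\mu={}&\hat J_\mu+\tfrac18d(H_{\mu\nu\rho},F^{\nu\rho})-\tfrac12d(F_{\mu\nu},D^\nu\phi)\\
&-\tfrac14C_\mu d(D_\nu\phi,D^\nu\phi)-\tfrac18C^2C_\mu d(y^{ij},y_{ij})-\Theta_\mu .
\end{aligned}
\end{equation}
Here, with $\mathsf D$ the covariant derivative on $\cM$,
\begin{equation}
\begin{aligned}
\hat J_{\al\be}&=\tfrac12\ep_{ij}\lambda^i_af^{ja}_X\nabla_{\al\be}q^X+\tfrac12(\mathsf D_{jb}\lambda^j_a)\psi^b_\al\psi^a_\be,\\
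\Theta_{\al\be}&=\tfrac18\ep_{ij}d(\nabla_{\al\be}W^{\ga i},\chi^j_\ga)-C^2\ep_{ij}d(\zeta^i_{[\al},\chi^j_{\be]}).
\end{aligned}
\end{equation}

We have proved the following. \emph{For each constant $C\neq0$, the theories obeying (i)--(iv) correspond to the pairs $(d,L)$ in which $d$ is invariant and symmetric, and $L$ is equivariant, $\ell$-invariant and obeys \eqref{adm}. The transformations are \eqref{chen}, \eqref{rules} and \eqref{hrules}. The field equations are \eqref{eqs}, \eqref{hdirac} with its variation, and \eqref{hcon}, with the sources \eqref{sources}.}

The theory is defined where $G$ is invertible. For null $C$ this is everywhere, since $G=1$.

The theory of \cite{Chen2} has $d=\ell=0$, flat $\cM$, and $L$ proportional to the moment map. For an adjoint hypermultiplet this is the theory of \cite{Chen1}, and $b$ is the normalization of $L$.

A compact simple Lie algebra has a nonzero $d$ only if it is $\mathfrak{su}(N)$ with $N\ge3$, and then $d$ is unique up to scale. So, for compact simple $\fg$ and no hypermultiplets, Chen's theory has exactly one deformation for these algebras and is rigid for all others. Rescaling $\phi$ and $C$ oppositely changes the size of $d$ but cannot make it vanish.

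\subsection{Promoting to a superconformal theory}\label{conf}

Elements of $\mathfrak{osp}(8^*|2)$, with Grassmann-valued coefficients, correspond to gauge-neutral superfields $C$ that obey \cite{Park,KLRT}
\begin{equation}\label{ckv}
Q^i_\ga C_{\al\be}=\vp_{\ga\al\be\de}\,\xi^{\de i}.
\end{equation}
The lowest component of $C$ is a conformal Killing vector. The supersymmetry algebra gives
\begin{equation}\label{ckv2}
Q^i_\al\xi^{\be j}=\de^\be_\al r^{ij}+\ep^{ij}\omega_\al{}^\be,\qquad
\partial^{\be\ga}C_{\al\ga}=2\omega_\al{}^\be+\tfrac43\de^\be_\al\,\partial\cdot C .
\end{equation}

We treat such a $C$ as a background multiplet. We take $\cM$ to be a hyperk\"ahler cone, or a point, with $\fg$ commuting with its homothety and its $SU(2)$ isometries. We set $\ell=0$ and take $L$ to be a triplet of scaling weight 4. We keep the rules \eqref{rules} and redefine
\begin{equation}\label{new}
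\begin{aligned}
k^{\al i}&=W^{\al i}-C^{\al\be}\chi^i_\be+2\xi^{\al i}\phi,\\
\cD^{\al i}&=\nabla^{\al\be}\chi^i_\be+2[\phi,W^{\al i}]-2C^{\al\be}\zeta^i_\be+2\ep_{jk}\xi^{\al j}y^{ki},\\
E^{ij}&=y^{ij}+\tfrac12d(\phi,C^2y^{ij}+Y^{ij})+\tfrac14d(\chi^{(i}_\al,W^{\al j)}).
\end{aligned}
\end{equation}
For constant $C$ these agree with the previous expressions on the constraint surface.

\paragraph{Closure.}
The earlier proof used the explicit form of the fields only in \eqref{Dchi}, \eqref{QD2}, \eqref{Qk} and \eqref{QE}. We recheck these four identities. An omitted $SU(2)$ index is $+$.

First, $\Delta^{++}\chi^+$ still vanishes. The new term in $\Delta^{+-}_{\ga\al}\chi^+_\be$ is $\vp_{\al\be\ga\de}(\xi^{\de+}y^{+-}-\xi^{\de-}y^{++})$. So \eqref{Dchi} holds with the new $\cD$.

Second, the new terms in $Q_\al\cD^\be$ are
\[
(\partial^{\be\ga}C_{\al\ga})y-2\big(\de^\be_\al\xi^\ga\zeta_\ga-\xi^\be\zeta_\al\big)
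+2\de^\be_\al\big(r^{++}y^{+-}-r^{+-}y^{++}\big)-2\xi^\be\zeta_\al-2\omega_\al{}^\be y .
\]
By \eqref{ckv2} their sum is a multiple of $\de^\be_\al$.

Third, $Q_\al k^\be=\de^\be_\al(Y-C^2y-\xi^\ga\chi_\ga+2r\phi)$.

Fourth, $Q_\al C^2=C_{\al\be}\xi^\be$ gives
\begin{equation}\label{sigma}
2Q_\al(C^2\phi)+C_{\al\be}W^\be=C_{\al\be}k^\be,
\end{equation}
and hence $Q_\al E=\frac14C_{\al\be}d(y,k^\be)\approx0$.

The Lemma therefore applies to $\cD$ and $k$ as before, and $E-L$ is a linear multiplet. The constraints $D_C\phi=D_Cy=0$ become $Z\phi=Zy=0$, where on a scalar of weight $w$
\begin{equation}
Z=\nabla_C+\tfrac12\ep_{ij}\xi^{\al i}Q^j_\al+\tfrac w6\,\partial\cdot C+\hat r+C^2\phi\,\cdot,\qquad
\hat r\,U^i=\tfrac12\ep_{jk}r^{ij}U^k .
\end{equation}
The weights are $w=2$ for $\phi$ and $w=4$ for $y$. The operator $Z$ is the superconformal transformation $C$ combined with a gauge transformation. By \eqref{sigma} it leaves the connection fixed. The sigma model on a cone is superconformal \cite{SSW2}, so the constraints $Zq=Z\psi=0$, which replace \eqref{hcon}, are stable. This proves closure. Since $C^2$ appears in no denominator other than $G$, the equations are regular where $C^2$ changes sign.

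\paragraph{Covariance.}
We use these standard facts \cite{BSVP,KLRT,BKNT}. The superfields $C$ and $W$ are primary, of weights $-1$ and $\frac32$. For a scalar primary $U$, the superfield $QU$ is primary if $U$ has weight 0, and $Q^{(i}_\al Q^{j)}_\be U$ is primary if $U$ has weight 2.

Let $\phi$ be primary of weight 2. Then $C^2\phi$ has weight 0, so \eqref{sigma} shows that $k$ is primary wherever $C^2\neq0$. Any inhomogeneous term in the transformation of $k$ is linear in the element $C$, so it vanishes for all $C$.

Next put $\Psi=\phi+\frac12C^2d(\phi,\phi)$, which is primary of weight 2. By \eqref{sigma},
\[
2Q_\be\Psi\approx\chi_\be+\tfrac12d(\chi_\be,C^2\phi)-\tfrac12C_{\be\ga}d(\phi,W^\ga).
\]
Apply $Q_\al$ to this. Also expand one factor of $W$ in $d(W^\ga,W^\de)$, using $k\approx0$ and \eqref{id2}. In the sum below, all terms not proportional to $C_{\al\be}$ cancel:
\begin{equation}\label{cov}
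2Q_\al Q_\be\Psi+\tfrac14\vp_{\al\be\ga\de}\,d(W^\ga,W^\de)\approx C_{\al\be}E .
\end{equation}
The left side is the combination that appears in the tensor hierarchy of \cite{SSW1,Bandos}, and it is primary. So $E$ is primary of weight 4, as $L$ is. In particular, $Zy=0$ follows from the invariance of the other fields.

Thus \emph{the superalgebra closes for every $C\in\mathfrak{osp}(8^*|2)$, and a superconformal transformation maps solutions for $C$ to solutions for its adjoint image.} This is the sense in which the expectation of \cite{Chen1} holds.

The transformations that commute with $C$ are symmetries of a single theory. For constant $C$ they include the eight Poincar\'e supersymmetries, and the special supersymmetries whose parameter is annihilated by $C_\mu\Gamma^\mu$. There are four of the latter when $C$ is null, which gives twelve supersymmetries for every $d$.

\subsection{Relating to Chern--Simons theories in 5D}

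We display the bosonic equations without hypermultiplets, setting $L=0$. Assume that $\fg$ has an invariant metric for which $\langle x,d(x',x'')\rangle$ is totally symmetric. Define the Chern--Simons density, up to total derivatives, by
\begin{equation}
\de\cL_{CS}=\tfrac18\vp^{abcde}\langle\de A_a,d(F_{bc},F_{de})\rangle ,
\end{equation}
where $a,b,\dots$ are now 5D indices.

For $C=g\,\partial_5$ we have $F_{ab}=gH_{ab5}$, and we choose the orientation with $H_{abc}=\frac1{2g}\vp_{abcde}F^{de}$. Besides the Bianchi identity, \eqref{eqs} and \eqref{sources} give
\begin{equation}
\begin{aligned}
GD^2\phi+\tfrac12g^2d(D_a\phi,D^a\phi)&=\tfrac14d(F_{ab},F^{ab}),\\
g^{-2}D^b(GF_{ba})+\tfrac14d(H_{abc},F^{bc})&=[\phi,GD_a\phi].
\end{aligned}
\end{equation}
These are the Euler--Lagrange equations of
\begin{equation}
\cL=-\frac1{4g}\langle F_{ab},GF^{ab}\rangle-\frac g2\langle D_a\phi,GD^a\phi\rangle+\cL_{CS}.
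\end{equation}
This is the 5D theory with a cubic prepotential \cite{Seiberg}. The Yang--Mills coupling is $g^2_{YM}=g$, and $d$ is the Chern--Simons coefficient.

For null $C$, take $ds^2=-2dx^+dx^-+dx^mdx^m$ and $C=\partial_+$, and choose the orientation $\vp^{-mnpr}=\vp_{mnpr}$ in which $F_{mn}=H_{mn+}$ is anti-self-dual. Then $B_{mn}=H_{mn-}$ is self-dual and $H_{mnp}=\vp_{mnpr}F_{r-}$. The independent equations are
\begin{equation}
\begin{aligned}
D_mD_m\phi=-D_mF_{m-}&=\tfrac14d(F_{mn},F_{mn}),\\
D_-F_{m-}+D_nB_{mn}&=[\phi,D_m\phi]+d(F_{mn},F_{n-}+D_n\phi).
\end{aligned}
\end{equation}
Together with anti-self-duality, they follow from
\begin{equation}
\cL=\tfrac12\langle F_{m-},F_{m-}\rangle+\tfrac12\langle B_{mn},F_{mn}\rangle-\tfrac12\langle D_m\phi,D_m\phi\rangle-\tfrac14\langle\phi,d(F_{mn},F_{mn})\rangle+\cL_{CS}.
\end{equation}
For $d=0$ this is the bosonic tensor sector of \cite{LO}, with $\Omega=0$. For $d\neq0$ the instantons source both $\phi$ and the electric field, as they do in the Lorentzian theory \cite{KLL,CT}. By Section \ref{conf}, the completion of these equations by \eqref{eqs} and \eqref{sources} has twelve supersymmetries.

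\appendix
\section{Conventions and useful identities}\label{conv}

Chiral spinor indices are $\al=1,\dots,4$. The $SU(2)$ indices are $i=1,2$, with $\ep^{12}=\ep_{12}=1$ and $y_{ij}=\ep_{ik}\ep_{jl}y^{kl}$. The index $+$ denotes contraction with an arbitrary doublet $u_i$, and $-$ denotes contraction with a second doublet such that $\ep^{+-}=1$. (Anti)symmetrization has unit weight.

Constant factors, including factors of $i$, are absorbed into the supercharges and the fermions. The quantities $A,\phi,H,q,C,d$ are real, and $y$ and $L$ are real triplets. On two fermions the Lie bracket is symmetric and $d$ is antisymmetric.

A vector is an antisymmetric matrix $V_{\al\be}$, with $V^{\al\be}=\frac12\vp^{\al\be\ga\de}V_{\ga\de}$ and $U\cdot V=\frac14U^{\al\be}V_{\al\be}$. The metric is mostly plus, and $(U\wedge V)_{\mu\nu}=U_\mu V_\nu-U_\nu V_\mu$. The spinor forms of two-forms and of self-dual three-forms are fixed by
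\begin{equation}\label{id1}
U^{\be\ga}V_{\al\ga}=\de^\be_\al\,U\cdot V+(U\wedge V)_\al{}^\be,\qquad
V^{\be\ga}H_{\al\ga}=(H_{\mu\nu\rho}V^\rho)_\al{}^\be .
\end{equation}
We use the identities
\begin{gather}
V_{\al\be}\eta_\ga+V_{\be\ga}\eta_\al+V_{\ga\al}\eta_\be=-\vp_{\al\be\ga\de}V^{\de\rho}\eta_\rho,\label{id2}\\
[Q^i_\al,\nabla^{\be\ga}]=\de^\be_\al W^{\ga i}-\de^\ga_\al W^{\be i},\qquad
\nabla^{\be\ga}\nabla_{\al\ga}=\de^\be_\al\nabla^2+\cF_\al{}^\be .\label{id3}
\end{gather}
If $P=V+H$, $C\cdot V=0$ and $F_{\mu\nu}=H_{\mu\nu\rho}C^\rho$, then $C^{\ga\de}d(P_{\al\ga},P_{\be\de})$ is the vector
\begin{equation}\label{id4}
\tfrac12d(H_{\mu\nu\rho},F^{\nu\rho})-2d(F_{\mu\nu},V^\nu)-C_\mu d(V_\nu,V^\nu).
\end{equation}

The vector multiplet \cite{HST} is the general solution of the Jacobi identities of $\{Q^i_\al,Q^j_\be\}=\ep^{ij}\nabla_{\al\be}$, and it closes off shell. With $\Xi^i_\al=\frac12\nabla_{\al\be}W^{\be i}$, its rules are
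\begin{gather}
[Q^i_\al,\nabla_{\be\ga}]=\vp_{\al\be\ga\de}W^{\de i},\qquad
Q^i_\al W^{\be j}=\de^\be_\al Y^{ij}+\ep^{ij}\cF_\al{}^\be,\label{vec}\\
Q^k_\al Y^{ij}=\ep^{ki}\Xi^j_\al+\ep^{kj}\Xi^i_\al,\qquad
Q^i_\al\cF_\ga{}^\be=-\nabla_{\al\ga}W^{\be i}+\de^\be_\ga\Xi^i_\al-2\de^\be_\al\Xi^i_\ga .\label{QF}
\end{gather}
For constant $C$, the equation $Y\approx C^2y$ gives $\Xi\approx C^2\zeta$.

The adjoint linear multiplet \cite{HST,BSVP} is the general solution of $Q^+y^{++}=0$:
\begin{equation}\label{linrules}
\begin{aligned}
Q^k_\ga y^{ij}&=\ep^{ki}\zeta^j_\ga+\ep^{kj}\zeta^i_\ga,\qquad
Q^i_\al\zeta^j_\be=-\tfrac12\nabla_{\al\be}y^{ij}+\ep^{ij}J_{\al\be},\\
Q^i_\ga J_{\al\be}&=-\tfrac12\nabla_{\al\be}\zeta^i_\ga-2\nabla_{\ga[\al}\zeta^i_{\be]}-\tfrac12\vp_{\al\be\ga\de}\ep_{jk}[W^{\de j},y^{ki}].
\end{aligned}
\end{equation}
These rules close identically on $y$ and $\zeta$. They close on the vector $J$ modulo the conservation law
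\begin{equation}\label{cons}
\cC\equiv\nabla^\mu J_\mu+\tfrac12\ep_{ij}[W^{\al i},\zeta^j_\al]-\tfrac14[Y^{ij},y_{ij}]=0,
\end{equation}
which generates a stable ideal.

\begin{thebibliography}{99}
\bibitem{SSW1} H.~Samtleben, E.~Sezgin and R.~Wimmer, \emph{(1,0) superconformal models in six dimensions}, arXiv:1108.4060.
\bibitem{SSW2} H.~Samtleben, E.~Sezgin and R.~Wimmer, \emph{Six-dimensional superconformal couplings of non-abelian tensor and hypermultiplets}, arXiv:1212.5199.
\bibitem{LP} N.~Lambert and C.~Papageorgakis, \emph{Nonabelian (2,0) tensor multiplets and 3-algebras}, arXiv:1007.2982.
\bibitem{LS} N.~Lambert and D.~Sacco, \emph{M2-branes and the (2,0) superalgebra}, arXiv:1608.04748.
\bibitem{Chen1} F.-M.~Chen, \emph{A nonabelian (1,0) tensor multiplet theory in 6D}, arXiv:1312.4330.
\bibitem{Chen2} F.-M.~Chen, \emph{A 6D nonabelian (1,0) theory}, arXiv:1712.09660.
\bibitem{G1} A.~Gustavsson, \emph{The non-Abelian tensor multiplet}, arXiv:1804.04035.
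\bibitem{LO} N.~Lambert and T.~Orchard, \emph{Non-Lorentzian avatars of (1,0) theories}, arXiv:2011.06968.
\bibitem{G2} A.~Gustavsson, \emph{Lightlike conformal reduction of 6d (1,0) theories}, arXiv:2402.14465.
\bibitem{Seiberg} N.~Seiberg, hep-th/9608111; K.~Intriligator, D.~R.~Morrison and N.~Seiberg, hep-th/9702198.
\bibitem{JKKV} P.~Jefferson, S.~Katz, H.-C.~Kim and C.~Vafa, \emph{On geometric classification of 5d SCFTs}, arXiv:1801.04036.
\bibitem{RZ} S.~S.~Razamat and G.~Zafrir, \emph{Compactification of 6d minimal SCFTs on Riemann surfaces}, arXiv:1806.09196.
\bibitem{Sok} E.~Sokatchev, Class.\ Quantum Grav.\ \textbf{5} (1988) 1459.
\bibitem{ST} G.~Sierra and P.~K.~Townsend, Nucl.\ Phys.\ B \textbf{233} (1984) 289.
\bibitem{BSVP} E.~Bergshoeff, E.~Sezgin and A.~Van Proeyen, Nucl.\ Phys.\ B \textbf{264} (1986) 653.
\bibitem{KL} S.~M.~Kuzenko and W.~D.~Linch, \emph{On five-dimensional superspaces}, hep-th/0507176.
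\bibitem{Park} J.-H.~Park, \emph{Superconformal symmetry in six dimensions and its reduction to four dimensions}, hep-th/9807186.
\bibitem{KLRT} S.~M.~Kuzenko, U.~Lindstr\"om, E.~S.~N.~Raptakis and G.~Tartaglino-Mazzucchelli, \emph{Symmetries of $\mathcal N=(1,0)$ supergravity backgrounds in six dimensions}, arXiv:2012.08159.
\bibitem{BKNT} D.~Butter, S.~M.~Kuzenko, J.~Novak and S.~Theisen, \emph{Invariants for minimal conformal supergravity in six dimensions}, arXiv:1606.02921.
\bibitem{Bandos} I.~A.~Bandos, \emph{Non-Abelian tensor hierarchy in (1,0) D=6 superspace}, arXiv:1308.2397.
\bibitem{KLL} S.~Kim, K.-M.~Lee and S.~Lee, \emph{Dyonic instantons in 5-dim Yang--Mills Chern--Simons theories}, arXiv:0804.1207.
\bibitem{CT} B.~Collie and D.~Tong, \emph{Instantons, fermions and Chern--Simons terms}, arXiv:0804.1772.
\bibitem{HST} P.~S.~Howe, G.~Sierra and P.~K.~Townsend, Nucl.\ Phys.\ B \textbf{221} (1983) 331.
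\end{thebibliography}

\end{document}
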